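\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\CP}{C_{\mathrm P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Analyticity is the threshold for cross validation\\ under fixed-domain asymptotics}
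\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study leave-one-out cross validation for a stationary Gaussian field observed without noise in a bounded domain, when the covariance model is well specified. In dimension one, under mild conditions on the spectral tail and on the design, we prove that the cross validation estimator of the variance is consistent if and only if the covariance function is not analytic. The negative half holds for every design, and extends to separable covariances on grids in every dimension. It applies to the Gaussian and rational quadratic models. For random designs in any dimension, we show that the mean square error of cross validation is governed by the speed at which the Kriging variance decays, and we deduce its exponent, on average over the sample size. For the Gaussian covariance on a grid, the variance estimator converges in distribution to the true value times a $\chi^2_1$ variable. If the scale parameter is also chosen by cross validation, the resulting Kriging intervals have asymptotic coverage zero, whatever their nominal level.
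\end{abstract}

\section{Introduction}\label{sec:intro}

Kriging \cite{stein99,rw06} predicts a Gaussian random field from finitely many of its values, and attaches a variance to each prediction. Both outputs depend on a covariance function, whose parameters have to be estimated. The two standard methods are maximum likelihood (ML) and leave-one-out cross validation (CV). The case for CV rests on its behavior when the model is misspecified \cite{bachoc13,bachoc18}. When the model is correct, CV is expected to cost some efficiency and nothing more. This is what happens under increasing-domain asymptotics \cite{bachoc14}.

Under fixed-domain asymptotics, the observation points fill a bounded set, and only the microergodic parameters can be recovered \cite{stein99,zhang04}. For ML, limit theorems are available for the exponential model \cite{ying91} and for the Mat\'ern model with known smoothness \cite{du09,wang11,kaufman13}. Recent work deals with unknown smoothness \cite{korte,petit25,simas26}, and with other estimators for general power-law spectra \cite{castruccio26}.

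Less is known for infinitely smooth covariances, although the Gaussian (squared exponential) covariance is a default choice in machine learning and in computer experiments. For this model, Loh and Lam \cite{lohlam00} proved the consistency of sieve ML estimators of the scale parameters on a lattice, and Loh \cite{loh26} studied consistent estimation from scattered data. Qaqish, Banerjee and Li \cite{qaqish26} obtained the asymptotic distribution of ML in the presence of a nugget effect. Deterministic responses are considered in \cite{xustein17,pramanick26}; the first of these papers includes a numerical comparison of ML and CV.

The fixed-domain theory of CV from exact observations begins with Bachoc, Lagnoux and Nguyen \cite{bln17}. For the exponential covariance on an interval, they showed that the CV estimator of the microergodic parameter is consistent and asymptotically normal, with a variance between one and two times that of ML. They asked for extensions to other models, and named the consistency problem for the Gaussian covariance among them. Later results concern Brownian and Mat\'ern kernels \cite{naslidnyk,karvonen23}. For spline smoothing with noise, Stein \cite{stein90} had earlier found a constant-factor loss for generalized cross validation. All these works deal with finitely smooth models.

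In this paper, we ask for which covariance functions CV works at all. We start with the variance parameter, the correlation function being known. ML estimates it at rate $\sqrt n$ for every covariance and every design, so any failure is due to the method. Our results are the following.

\begin{itemize}
\item In dimension one, within a class of spectral densities with regular tails, CV is consistent if and only if the covariance function is not analytic (Theorem \ref{th:dichotomy}). The inconsistency is a non-asymptotic statement valid for all designs. It also holds for separable covariances on grids in any dimension (Theorem \ref{th:incons}). The consistency holds in any dimension (Theorem \ref{th:cons}).
\item For independent random points, the mean square error of CV is, up to a logarithmic factor and a term $2/n$, the one-step decrease of the expected log Kriging variance (Theorem \ref{th:random}). For spectral densities decaying like $\exp(-|\omega|^p)$, $0<p\le2$, in dimension $d$, its average over the sample sizes up to $n$ is $n^{-1+\min(p,1)/d+o(1)}$.
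\item For the Gaussian covariance on a grid, we also treat an unknown scale parameter (Theorem \ref{th:gauss}). On a regular grid, its CV estimator is consistent, which answers the question of \cite{bln17} for the isotropic model. But it falls below the true value with probability tending to one, by an amount that drives the coverage of the plug-in Kriging intervals to zero.
\end{itemize}

To the best of our knowledge, these are the first results showing that CV can be inconsistent, in a well-specified Kriging model, for a parameter that ML estimates at the usual rate.

The proofs in \cite{bln17} use the explicit inverse of the covariance matrix. We use instead the fact that, in the spectral domain, the span of the observations is stable under differentiation. Combined with a Poincar\'e inequality for the spectral measure, this forces nearby leave-one-out residuals to be almost equal up to sign. Combined with an integration by parts, it makes them almost uncorrelated when the logarithm of the spectral density flattens out. The second argument is a displacement equation in the sense of \cite{kailath95}. For the Gaussian covariance, we use the classical power series description of its Hilbert space \cite{steinwart06}, and we are guided by the link between smooth kernels and polynomial interpolation \cite{driscoll02}.

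Section \ref{sec:context} defines the estimators. Section \ref{sec:cons} contains the results on consistency, and Section \ref{sec:rates} those on random designs. Section \ref{sec:scale} is devoted to the Gaussian covariance. Section \ref{sec:ccl} lists what remains open, and Section \ref{sec:proofs} gathers the proofs.

\section{The context and the cross-validation estimators}\label{sec:context}

Let $Y$ be a centered stationary Gaussian field on $\R^d$ with covariance function $\sigma_0^2K$, where
\[
K(x)=\int_{\R^d}e^{\ii\omega\cdot x}f(\omega)\,d\omega
\]
and $f$ is an even probability density. We observe $y_i=Y(s_i)$ at distinct points $s_1,\dots,s_n$ of $D=[0,1]^d$. The design may change with $n$. The matrix $R=[K(s_i-s_j)]$ is positive definite.

For a finite set $S$, let $v(x|S)$ be the conditional variance of $Y(x)/\sigma_0$ given $(Y(s))_{s\in S}$. Let $\hat Y_{-i}$ be the Kriging predictor of $y_i$ from the other observations, and let $v_i=v(s_i|\{s_j:j\ne i\})$. By \cite{dubrule83},
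\[
v_i=\frac1{(R^{-1})_{ii}},\qquad
z_i:=\frac{y_i-\hat Y_{-i}}{\sqrt{v_i}}=\sqrt{v_i}\,(R^{-1}y)_i .
\]
The CV logarithmic score \cite{rw06,bln17} is
\begin{equation}\label{eq:score}
S_n(K,\sigma^2)=\sum_{i=1}^n\Big[\log(\sigma^2v_i)+\frac{z_i^2}{\sigma^2}\Big].
\end{equation}
For known $K$, its minimizer over $\sigma^2>0$ is
\[
\hat\sigma^2=\frac1n\sum_{i=1}^nz_i^2 .
\]
This is also the variance estimator used together with the square error CV criterion \cite{bachoc13}. It is unbiased. The correlation between $z_i$ and $z_j$ is $c_{ij}=\sqrt{v_iv_j}\,(R^{-1})_{ij}$, so that
\begin{equation}\label{eq:tau}
\Var\Big(\frac{\hat\sigma^2}{\sigma_0^2}\Big)=\frac{\tau_n^2}{n},\qquad
\tau_n^2=\frac2n\sum_{i,j=1}^nc_{ij}^2 .
\end{equation}
For the exponential covariance on $[0,1]$, $\tau_n^2$ is asymptotically between $2$ and $4$ \cite{bln17}. The ML estimator $y'R^{-1}y/n$ is distributed as $\sigma_0^2\chi^2_n/n$, which corresponds to the value $2$ for every $K$ and every design.

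We write $f\asymp\tilde f$ when $f/\tilde f$ is bounded above and below by positive constants. The letter $\psi$ always denotes an even function on $\R^d$.

\section{Consistency}\label{sec:cons}

For the positive results, we need the points to fill $D$ without a fixed proportion of them collapsing:
\begin{equation}\label{eq:design}
\sup_{x\in D}\min_i|x-s_i|\to0,\qquad
\lim_{\delta\to0}\limsup_{n\to\infty}\frac{\#\{(i,j):|s_i-s_j|\le\delta\}}{n^2}=0 .
\end{equation}
This holds for regular grids, and almost surely for independent points with a positive density on $D$.

\begin{theorem}[Threshold]\label{th:dichotomy}
Let $d=1$ and assume \eqref{eq:design}. Assume that $f\asymp e^{-\psi}$, where $\psi$ is $C^1$ and $\psi'(\omega)$ has a limit $\lambda\in[0,\infty]$ as $\omega\to+\infty$. The following are equivalent:
\begin{itemize}
\item[(i)] $\hat\sigma^2\to\sigma_0^2$ in probability;
\item[(ii)] $K$ is not real analytic;
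\item[(iii)] $\lambda=0$.
\end{itemize}
\end{theorem}

Each half of this theorem holds in greater generality. A probability density $f$ on $\R$ satisfies a Poincar\'e inequality with constant $\CP$ if
\begin{equation}\label{eq:poincare}
\inf_{a\in\mathbb C}\int|g-a|^2f\le\CP\int|g'|^2f
\end{equation}
for all smooth $g$ such that $g$ and $g'$ are bounded. By Muckenhoupt's theorem \cite{muck72}, an even density satisfies \eqref{eq:poincare} as soon as
\begin{equation}\label{eq:muck}
\sup_{r>0}\Big(\int_r^\infty f\Big)\Big(\int_0^r\frac1f\Big)<\infty,
\end{equation}
with the convention $0\cdot\infty=0$. This covers the Gaussian covariance, the rational quadratic covariances $(1+x^2)^{-\beta}$ for all $\beta>0$, the hyperbolic secant and the cardinal sine, with any scale parameter.

\begin{proposition}\label{prop:key}
Let $d=1$ and assume \eqref{eq:poincare}. For every finite set $S\subset\R$ and all distinct $x,x'\notin S$,
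\[
v(x|S\cup\{x'\})\le\CP\,(x-x')^2\,v(x|S).
\]
In particular, $c_{ij}^2\ge1-\CP(s_i-s_j)^2$ for every design.
\end{proposition}

The correlation length of the leave-one-out residuals therefore does not shrink as points are added.

\begin{theorem}[Inconsistency]\label{th:incons}
Let $K(x)=\prod_{k=1}^dK_k(x_k)$, where the spectral density of each $K_k$ satisfies \eqref{eq:poincare}. Let the design be a product $X_1\times\dots\times X_d$ of arbitrary finite subsets of $[0,1]$; for $d=1$ this is no restriction. Put $\kappa=2\,(2\lceil\sqrt{2\CP}\,\rceil)^{-d}$. Then, for every $n$,
\[
\Var\Big(\frac{\hat\sigma^2}{\sigma_0^2}\Big)\ge\kappa,\qquad
\P\Big(\frac{\hat\sigma^2}{\sigma_0^2}\le1-\frac{\sqrt\kappa}{16}\Big)\ge\frac1{240}.
\]
\end{theorem}

Estimating the correlation function as well does not restore the calibration of the leave-one-out variances.

\begin{corollary}\label{cor:family}
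In the setting of Theorem \ref{th:incons}, let $(\check K,\check\sigma^2)$ minimize \eqref{eq:score} over $\sigma^2>0$ and over any family of strictly positive definite correlation functions that contains $K$. Let $\check v_i$ be computed from $\check K$. With probability at least $1/240$, the geometric mean of the ratios $\check\sigma^2\check v_i/(\sigma_0^2v_i)$ is at most $1-\sqrt\kappa/16$.
\end{corollary}

\begin{theorem}[Consistency]\label{th:cons}
Let $d\ge1$ and assume \eqref{eq:design}. Assume that $f\asymp e^{-\psi}$, where $\psi$ is $C^1$ and $\nabla\psi(\omega)\to0$ as $|\omega|\to\infty$. Then $\hat\sigma^2\to\sigma_0^2$ in $L^2$.
\end{theorem}

This includes all the spectral densities comparable to $(1+|\omega|)^{-r}$. It also includes infinitely smooth models, such as $f\asymp\exp(-|\omega|^p)$ with $p<1$, and $f\asymp\exp(-|\omega|/\log(2+|\omega|))$.

\begin{remark}[An exact example]
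Let $K(x)=1/\cosh x$, $s_1<\dots<s_n$ and $a_i=e^{2s_i}$. Then $R_{ij}=2\sqrt{a_ia_j}/(a_i+a_j)$. The inverse of the Cauchy matrix $[1/(a_i+a_j)]$ is $[b_ib_j/(a_i+a_j)]$, with $b_i=\prod_k(a_i+a_k)/\prod_{k\ne i}(a_i-a_k)$. Hence $c_{ij}=(-1)^{i+j}K(s_i-s_j)$. For every design, $\hat\sigma^2$ has exactly the distribution of the naive estimator $n^{-1}\sum y_i^2$. For equispaced points, it converges in distribution to $\int_0^1Y^2$.
\end{remark}

\begin{remark}[Other splitting schemes]
Proposition \ref{prop:key} also bounds from below the squared correlation between the prediction errors at two points of a common test set. Thus, for $d=1$, the proof of Theorem \ref{th:incons} applies to $J$-fold CV with pointwise scores, with $\kappa$ replaced by $\kappa/J$.
\end{remark}

\section{Rates of convergence for random designs}\label{sec:rates}

In this section, $s_1,s_2,\dots$ are independent of each other and of $Y$. They have a common density on $D$ which is bounded and bounded away from zero. We assume that $f$ is bounded away from zero on some ball. Put $h_0=0$ and
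\[
\cE_n=\E\Big(\frac{\hat\sigma^2}{\sigma_0^2}-1\Big)^2,\qquad
h_n=-\E\log v(s_{n+1}|\{s_1,\dots,s_n\}),\qquad
\gamma_n=h_{n-1}-h_{n-2}.
\]
The number $h_n$ measures the accuracy of Kriging from $n$ points, and $\gamma_n$ is the gain brought by one more point.

\begin{theorem}[Mean square error]\label{th:random}
For every $n\ge2$, $h_n$ is finite and
\[
\frac2n\le\cE_n\le\frac2n+2\gamma_n .
\]
If $f\asymp e^{-\psi}$, where $\psi$ is $C^2$ with bounded second derivatives, there is $c>0$ such that, for every $n\ge2$,
\[
\cE_n\ge c\,\frac{\gamma_n}{\log n}.
\]
\end{theorem}

The faster Kriging converges, the less accurate CV is. Since the $\gamma_n$ telescope, we obtain the order of $\bar\cE_n=n^{-1}\sum_{k\le n}\cE_k$.

\begin{corollary}[Rates]\label{cor:rates}
\begin{itemize}
\item[(i)] We always have $\bar\cE_n=O(n^{-1+1/d}\log n)$. For $d\ge2$, $\hat\sigma^2$ is therefore consistent along a set of sample sizes of density one.
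\item[(ii)] Assume that $f\asymp e^{-\psi}$, where $\psi$ is $C^2$ with bounded second derivatives, and that $\psi(\omega)\asymp|\omega|^p$ for large $|\omega|$, with $0<p\le2$. Then
\[
\bar\cE_n=n^{-1+\min(p,1)/d+o(1)} .
\]
\item[(iii)] If $f(\omega)\ge c(1+|\omega|)^{-r}$ for some $c,r>0$, then $\bar\cE_n=n^{-1+o(1)}$.
\end{itemize}
\end{corollary}

\begin{remark}
Part (ii) applies to the Gaussian covariance, and to $(1+|x|^2)^{-\beta}$ for $\beta>d/2$. For these models, a random design gives CV an effective sample size of about $n^{1-1/d}$. For the Gaussian covariance, a grid gives it a bounded one, by Theorem \ref{th:incons}. Part (iii) applies to the separable exponential and Mat\'ern models, which are also among the cases raised in \cite{bln17}.
\end{remark}

\section{Extension to an unknown scale parameter}\label{sec:scale}

We now consider the Gaussian family $K_\theta(x)=\exp(-\theta|x|^2/2)$, with $K=K_{\theta_0}$. We fix $0<a<\theta_0\le A$ and $0<b\le\sigma_0^2\le B$, and we let
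\[
(\check\theta,\check\sigma^2)\in\argmin_{a\le\theta\le A,\ b\le\sigma^2\le B}S_n(K_\theta,\sigma^2).
\]
The choice $b=B$ corresponds to a known variance. We denote by $\hat Y_\theta(x)$ and $v_\theta(x)$ the Kriging predictor and variance at $x$, computed from the $n$ observations with covariance $K_\theta$. As before, $\hat\sigma^2$ is computed with the true scale parameter.

\begin{theorem}[Gaussian covariance]\label{th:gauss}
Let the design be $X_1\times\dots\times X_d$, where each $X_k$ consists of $m$ arbitrary points of $[0,1]$, and let $n=m^d\to\infty$.
\begin{itemize}
\item[(i)] $\hat\sigma^2/\sigma_0^2$ converges in distribution to $\chi^2_1$.
\item[(ii)] $m(\theta_0-\check\theta)\to+\infty$ in probability.
\item[(iii)] For every $q>0$,
\[
\sup_{x\in D\setminus\{s_1,\dots,s_n\}}
\P\Big(|Y(x)-\hat Y_{\check\theta}(x)|\le q\,\check\sigma\,v_{\check\theta}(x)^{1/2}\Big)\to0 .
\]
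\item[(iv)] If each $X_k$ is the regular grid of $[0,1]$, then $\theta_0-\check\theta=O_\P(\log m/m)$.
\end{itemize}
\end{theorem}

\begin{remark}
The mechanism is overfitting. On the scale $\theta=\theta_0(1-t/m)$, the $n$ standardized residuals are asymptotically one and the same random function of $t$, up to sign. This function has arbitrarily large zeros. At such a zero, all the residuals are small at once, while the predicted variances are too small by a factor $e^{-dt}$. The score rewards both.
\end{remark}

For the Gaussian covariance, no design in any dimension gives CV the rate $\sqrt n$.

\begin{proposition}\label{prop:anydesign}
Let $K=K_{\theta_0}$. There is $c>0$ such that $\tau_n^2\ge c\,n^{1/(d+1)}$ for every $n$ and every design in $D$.
\end{proposition}

\section{Concluding remarks}\label{sec:ccl}

The bounded loss of efficiency found in \cite{bln17} does not persist for very smooth fields. The loss grows with the smoothness, and in dimension one it becomes an inconsistency exactly at analyticity. For an analytic covariance, an average of squared standardized leave-one-out residuals that is far from one is then weak evidence against the model.

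Our results have the following limits. The threshold of Theorem \ref{th:dichotomy} concerns the variance parameter with a known correlation function. For $d\ge2$, we prove inconsistency only for separable covariances on grids. The rates of Corollary \ref{cor:rates} are averages over the sample size, and we do not know whether CV is consistent along the whole sequence for analytic covariances and random designs with $d\ge2$. We have not identified the exact order of $\theta_0-\check\theta$ between $1/m$ and $\log m/m$. Finally, the arguments require exact observations and say nothing about a positive nugget effect.

\section{Proofs}\label{sec:proofs}

\subsection{Notation and auxiliary results}

We take $\sigma_0^2=1$. The letters $c,C$ denote positive constants that do not depend on $n$ or on the positions of the points, and that may change from line to line.

Let $\cH$ be the complex space $L^2(f\,d\omega)$, with $\ip gh=\int g\bar hf$, and let $e_x(\omega)=e^{\ii\omega\cdot x}$. The map $\xi:e_x\mapsto Y(x)$ extends to a linear isometry on the real span of these functions. Since their Gram matrices are real, $v(x|S)$ is the squared distance from $e_x$ to the real or complex span of $\{e_s:s\in S\}$.

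Let $V$ be the complex span of $e_{s_1},\dots,e_{s_n}$, and let $\Pi$ be the orthogonal projection on $V$. The unit vectors $u_i=\sqrt{v_i}\sum_j(R^{-1})_{ij}e_{s_j}$ satisfy
\[
\xi(u_i)=z_i,\qquad\ip{u_i}{u_j}=c_{ij},\qquad\ip{u_i}{e_{s_j}}=0\quad(j\ne i).
\]
Let $T_k$ be the restriction of $\partial_k=\partial/\partial\omega_k$ to $V$, and let $T_k^*$ be its adjoint on $V$. With $s_{ik}$ the $k$-th coordinate of $s_i$, we have $T_ke_{s_i}=\ii s_{ik}e_{s_i}$. The $u_i$ are proportional to the dual basis of the $e_{s_i}$, so that
\begin{equation}\label{eq:eigen}
T_k^*u_i=-\ii s_{ik}u_i .
\end{equation}

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(i)] For $i\ne j$ and $S=\{s_l:l\ne i,j\}$, we have $1-c_{ij}^2=v(s_i|S\cup\{s_j\})/v(s_i|S)$.
\item[(ii)] Replacing $f$ by $\tilde f\asymp f$ changes $\tau_n$ and all the Kriging variances by bounded factors.
\item[(iii)] $\P\big(\hat\sigma^2\le1-\tau_n/(16\sqrt n)\big)\ge1/240$.
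\end{itemize}
\end{lemma}

\begin{proof}
(i) The block of $R^{-1}$ indexed by $\{i,j\}$ is the inverse of the conditional covariance matrix of $(y_i,y_j)$ given the other observations. So $c_{ij}^2$ is their squared conditional correlation, which gives the formula.

(ii) Suppose that $\tilde f/C\le f\le C\tilde f$. The same inequalities hold for the Kriging variances and for the covariance matrices. With $\Delta=\mathrm{diag}(\sqrt{v_i})$, we get $0\le\Delta R^{-1}\Delta\le C\Delta\tilde R^{-1}\Delta$. The entries of $\Delta\tilde R^{-1}\Delta$ are bounded in modulus by $C|\tilde c_{ij}|$. The Hilbert--Schmidt norm is monotone on nonnegative matrices, so $\tau_n\le C^2\tilde\tau_n$. The reverse bound follows by symmetry.

(iii) The variable $X=\hat\sigma^2-1$ is a centered Gaussian quadratic form, so $\E X^4\le15(\E X^2)^2$. By H\"older's inequality, its negative part satisfies $\E X_-=\E|X|/2\ge(\E X^2/60)^{1/2}$. The Paley--Zygmund inequality gives $\P(X_-\ge\E X_-/2)\ge1/240$, and $2\sqrt{60}<16$.
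\end{proof}

\begin{lemma}\label{lem:ibp}
Let $f=e^{-\psi}$, $\psi_k=\partial_k\psi$ and $\psi_{kk}=\partial_k^2\psi$.
\begin{itemize}
\item[(i)] If $\psi$ is $C^1$ and $\nabla\psi$ is bounded, then $(T_k+T_k^*)g=\Pi(\psi_kg)$ for $g\in V$.
\item[(ii)] If $\psi$ is $C^2$ with bounded second derivatives, define $F_k:V\to\cH$ by $F_kg=(I-\Pi)(\psi_kg)$. Then, for $g\in V$,
\[
\|T_kg\|^2+\ip{\psi_{kk}g}{g}=\|T_k^*g\|^2+\|F_kg\|^2,
\qquad\text{and}\qquad
\|F_k\|_\HS^2=\tr(\Pi\psi_{kk}\Pi).
\]
\end{itemize}
\end{lemma}

\begin{proof}
In both cases $\int|\nabla\psi|^2f<\infty$. In the second case, this follows from an integration by parts against a squared cutoff function and from the Cauchy--Schwarz inequality. The elements of $V$ and their derivatives are bounded, so the integrations by parts below have no boundary terms.

For $g,h\in V$, we have $\int\partial_k(g\bar h)f=\int\psi_kg\bar hf$. This is the identity in (i), and it holds in both cases. It shows that $\psi_kg-\partial_kg=T_k^*g+F_kg$, and the last two terms are orthogonal. Moreover,
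\[
\|\psi_kg-\partial_kg\|^2=\|\psi_kg\|^2+\|\partial_kg\|^2-\int\psi_k\,\partial_k(|g|^2)f=\|\partial_kg\|^2+\ip{\psi_{kk}g}g .
\]
This is the first identity in (ii). The second follows by summing over an orthonormal basis of $V$, since $\|T_k\|_\HS=\|T_k^*\|_\HS$.
\end{proof}

\subsection{Proofs of the results of Section \ref{sec:cons}}

\begin{proof}[Proof of Proposition \ref{prop:key}]
By stationarity we may take $x'=0$. Choose $w=e_x-\sum_{s\in S}a_se_s$ with $\|w\|^2=v(x|S)$, and put
\[
g=e_x-\sum_{s\in S}a_s\frac xs\,e_s .
\]
Then $g'=\ii xw$. The constant functions are the multiples of $e_0$. Hence, by \eqref{eq:poincare},
\[
v(x|S\cup\{0\})\le\inf_{a\in\mathbb C}\|g-ae_0\|^2\le\CP\,x^2\,v(x|S).
\]
The bound on $c_{ij}$ follows from Lemma \ref{lem:basic} (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:incons}]
First let $d=1$. Split $[0,1]$ into $N=\lceil\sqrt{2\CP}\,\rceil$ intervals of equal length. By the Cauchy--Schwarz inequality, at least $n^2/N$ ordered pairs $(i,j)$ have both points in the same interval. For these pairs $c_{ij}^2\ge1/2$, by Proposition \ref{prop:key}. Thus $n^{-2}\sum c_{ij}^2\ge1/(2N)$.

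For general $d$, the matrix $R$ is a Kronecker product, and so is $[c_{ij}]$. Hence $n^{-2}\sum c_{ij}^2\ge(2N)^{-d}$. We conclude by \eqref{eq:tau} and Lemma \ref{lem:basic} (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:family}]
For a given correlation function, the minimum of $S_n/n$ over $\sigma^2$ is one plus the logarithm of the geometric mean of the fitted variances $\sigma^2v_i$. Comparing $\check K$ with $K$, we see that the geometric mean in the statement is at most $\hat\sigma^2/\sigma_0^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cons}]
By Lemma \ref{lem:basic} (ii), we may assume that $f=e^{-\psi}$. By \eqref{eq:eigen} and Lemma \ref{lem:ibp} (i),
\[
\ii(s_{jk}-s_{ik})c_{ij}=\ip{(T_k+T_k^*)u_i}{u_j}=\ip{\psi_ku_i}{u_j}.
\]
Therefore
\begin{equation}\label{eq:decay}
|s_i-s_j|\,|c_{ij}|\le\varepsilon_n:=\max_l\big\||\nabla\psi|\,u_l\big\| .
\end{equation}

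We claim that $\varepsilon_n\to0$. For each $n$, let $i=i(n)$ attain the maximum, and write $u^{(n)}=u_i$. The functions $\partial_ku^{(n)}=\Pi(\psi_ku^{(n)})+\ii s_{ik}u^{(n)}$ are bounded in $\cH$, and $f$ is locally bounded above and below. By Rellich's theorem, every subsequence has a further subsequence along which $u^{(n)}$ converges to some $u$, weakly in $\cH$ and strongly in $L^2_{\rm loc}$. The limit $u$ lies in the closed span of $\{e_x:x\in D\}$.

For $x\in D$, \eqref{eq:design} provides design points $s_j\to x$ with $j\ne i(n)$. We have $e_{s_j}\to e_x$ in $\cH$ and $\ip{u^{(n)}}{e_{s_j}}=0$. So $\ip u{e_x}=0$ for all $x\in D$, and $u=0$. It follows that $\limsup\varepsilon_n\le\sup_{|\omega|>r}|\nabla\psi(\omega)|$ for every $r$, which proves the claim.

Finally, for every $\delta>0$, \eqref{eq:decay} gives
\[
\frac1{n^2}\sum_{i,j}c_{ij}^2\le\frac{\#\{(i,j):|s_i-s_j|\le\delta\}}{n^2}+\frac{\varepsilon_n^2}{\delta^2}.
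\]
We let $n\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dichotomy}]
A characteristic function is analytic if and only if its distribution has a finite exponential moment \cite[Chapter 7]{lukacs70}. Here this happens if and only if $\lambda>0$, so (ii) and (iii) are equivalent. If $\lambda=0$, Theorem \ref{th:cons} gives (i). If $\lambda>0$, then $\psi'\ge c$ on a half-line. For large $r$, we get $\int_r^\infty e^{-\psi}\le e^{-\psi(r)}/c$ and $\int_0^re^\psi\le C+e^{\psi(r)}/c$. Thus \eqref{eq:muck} holds, and Theorem \ref{th:incons} excludes (i).
\end{proof}

\subsection{Proofs of the results of Section \ref{sec:rates}}

We use three classical facts on a real polynomial $\pi$ of degree at most $\ell$, $\ell\ge1$, and a cube $Q\subset\R^d$, with the normalization $\sup_Q|\pi|=1$.
\begin{itemize}
\item[(P1)] If $Q$ is the unit cube, then $|\pi|\le C^\ell$ on any fixed bounded subset of $\mathbb C^d$, and the coefficients of $\pi$ are bounded by $C^\ell$. This is Bernstein's inequality, applied to each variable.
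\item[(P2)] The set $\{x\in Q:|\pi(x)|\le\varepsilon\}$ has volume at most $4d\varepsilon^{1/\ell}|Q|$ \cite{bg73}. Hence $-\int_Q\log|\pi|\le4d\ell|Q|$.
\item[(P3)] There is an integer $N_d$, depending only on $d$, with the following property. If $Q$ is split into $(N_d(\ell+1))^d$ equal subcubes and a finite set $X\subset Q$ meets each of them, then $\max_X|\pi|\ge e^{-2dN_d(\ell+1)}$. See \cite{mn92} or \cite[Proposition 11.20]{wendland05}.
\end{itemize}

\begin{lemma}\label{lem:hn}
\begin{itemize}
\item[(i)] $h_n\le Cn^{1/d}\log(n+1)$.
\item[(ii)] If $f(\omega)\ge c\exp(-C|\omega|^p)$ with $0<p<1$, then $h_n\le n^{p/d+o(1)}$.
\item[(iii)] If $\int\exp(c|\omega|^p)f<\infty$ with $0<p\le1$, then $h_n\ge c(n/\log n)^{p/d}$ for large $n$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $v(x)=v(x|\{s_1,\dots,s_n\})=\|g\|^2$, with $g=e_x-\sum a_je_{s_j}$. By a dimension count, any $k$ points are zeros of a nonzero polynomial of degree at most $\lceil(d!\,k)^{1/d}\rceil$.

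(i) Let $\pi$ vanish at $s_1,\dots,s_n$, with degree at most $\ell\le Cn^{1/d}$ and $\sup_D|\pi|=1$. Then $\pi(-\ii\partial)g=\pi(x)e_x$. Take a ball of radius at most $1/\sqrt d$ on which $f\ge c$. Take a nonzero $\chi\ge0$ supported in this ball, with $|\partial^\alpha\chi|\le C^{|\alpha|+1}(|\alpha|!)^2$. For $x\in D$, we have $|\int e_x\chi|\ge\cos(1)\int\chi$. Integrating by parts and using (P1),
\[
c\,|\pi(x)|\le\Big|\int g\;\pi(\ii\partial)\chi\Big|\le(C\ell)^{2\ell}v(x)^{1/2}.
\]
We take logarithms and integrate in $x$ by (P2).

(ii) Split $D$ into cubes $Q$ of side $\rho=1/\lceil n^{(1-p)/d}\rceil$. Let $Q^*$ be the cube of side $3\rho$ concentric with $Q$. Choose $\pi$ vanishing at the design points in $Q^*$, with $\sup_Q|\pi|=1$ and degree at most $\ell_Q$, where $\ell_Q\ge1$. By Jensen's inequality, we can ensure that $\E\ell_Q\le Cn^{p/d}$.

Fix $\beta\in(1,1/p)$. Let $\varphi$ be a fixed cutoff function of Gevrey order $\beta$, rescaled so as to equal $1$ on $Q$ and to be supported in $Q^*$. By (P1) and Cauchy's estimates, $|\partial^\alpha(\varphi\pi)|\le C^{\ell_Q}(C/\rho)^{|\alpha|}(|\alpha|!)^\beta$. Hence $(\varphi\pi)(x)=\int e_x\chi$, with
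\[
|\chi(\omega)|\le C^{\ell_Q}\exp\big(-c(\rho|\omega|)^{1/\beta}\big).
\]
The function $\varphi\pi$ vanishes on the design. So, for $x\in Q$,
\[
|\pi(x)|^2=\Big|\int g\chi\Big|^2\le v(x)\int\frac{|\chi|^2}f\le v(x)\,C^{\ell_Q}\exp\big(C\rho^{-p/(1-p\beta)}\big).
\]
We integrate the logarithm by (P2) and sum over $Q$. This gives $h_n\le Cn^{p/d}+C\rho^{-p/(1-p\beta)}$. The exponent of $n$ in the last term tends to $p/d$ as $\beta\downarrow1$.

(iii) Split $D$ into $N^d$ equal cells, where $N=\lfloor c_1(n/\log n)^{1/d}\rfloor$. For $c_1$ small, every cell contains a design point with probability tending to one. We work on this event. Let $\ell=\lfloor\varepsilon N^p\rfloor$, with $\varepsilon$ small. Each $x\in D$ lies in a cube $Q$ made of $(N_d(\ell+1))^d$ cells. By (P3) and duality, there are weights $w_j$, carried by the design points in $Q$, such that $\sum|w_j|\le C^{\ell+1}$ and $\pi(x)=\sum w_j\pi(s_j)$ for all $\pi$ of degree at most $\ell$.

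The moment assumption gives $\big\||\omega|^k\big\|\le C^kk^{k/p}$ for $k\ge1$. A Taylor expansion of $s\mapsto e_s$ about $x$ then yields
\[
v(x)^{1/2}\le\Big\|e_x-\sum_jw_je_{s_j}\Big\|
\le\Big(\frac{C\ell}N\Big)^{\ell+1}\frac{\big\||\omega|^{\ell+1}\big\|}{(\ell+1)!}
\le(C\varepsilon^{1/p})^{\ell+1}\le e^{-\ell}.
\]
Since $v\le1$ in all cases, $h_n\ge\ell$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:random}]
Lemma \ref{lem:hn} (i) shows that $h_n$ is finite. By \eqref{eq:tau}, Lemma \ref{lem:basic} (i) and exchangeability,
\[
\cE_n=\frac2n+2\Big(1-\frac1n\Big)\E c_{12}^2,\qquad
\gamma_n=-\E\log(1-c_{12}^2).
\]
The first assertion follows, since $c_{12}^2\le-\log(1-c_{12}^2)$.

For the second, we first show that
\begin{equation}\label{eq:gap}
1-c_{12}^2\ge c\,|s_1-s_2|^2/n .
\end{equation}
By Lemma \ref{lem:basic} (i) and (ii), we may assume for this purpose that $f=e^{-\psi}$. Lemma \ref{lem:ibp} (ii) and \eqref{eq:eigen} give $\|T_ku_1\|^2\le Cn$. In the function $(T_k-\ii s_{2k})\sqrt{v_1}\,u_1$, the coefficient of $e_{s_1}$ is $\ii(s_{1k}-s_{2k})$ and that of $e_{s_2}$ is zero. Hence
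\[
(s_{1k}-s_{2k})^2\,v(s_1|\{s_3,\dots,s_n\})\le Cn\,v_1,
\]
and \eqref{eq:gap} follows by summing over $k$.

When $c_{12}^2\le1/2$, we use $-\log(1-c_{12}^2)\le2c_{12}^2$. Otherwise we use \eqref{eq:gap}. Altogether,
\[
-\log(1-c_{12}^2)\le Cc_{12}^2\log n+\mathbf 1_{\{|s_1-s_2|\le n^{-2}\}}\log\frac{Cn}{|s_1-s_2|^2}.
\]
The expectation of the last term is at most $Cn^{-2}\log n$. Since $\cE_n\ge\max(\E c_{12}^2,2/n)$, we obtain $\gamma_n\le C\cE_n\log n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rates}]
Summing the bounds of Theorem \ref{th:random} gives $2\le n\bar\cE_n\le C\log n+2h_{n-1}$. Under the assumptions of (ii), it also gives $n\bar\cE_n\ge ch_{n-1}/\log n$. The three estimates now follow from Lemma \ref{lem:hn}. For (iii), we apply part (ii) of that lemma with $p$ arbitrarily small. Finally, a nonnegative sequence whose Ces\`aro means tend to zero tends to zero along a set of density one.
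\end{proof}

\subsection{Proof of Theorem \ref{th:gauss} and Proposition \ref{prop:anydesign}}\label{ssec:gauss}

After a dilation, we may take $\theta_0=1$, the coordinates of the points being in $[0,\rho]$ for a fixed $\rho$. We keep the notation $[a,A]$ for the range of $\theta$. We enlarge $\rho$ so that the same bound holds after a further dilation by $\sqrt\theta$, for any $\theta\in[a,A]$.

The spectral density of $K_\theta$ is $f_\theta(\omega)=(2\pi\theta)^{-d/2}e^{-|\omega|^2/(2\theta)}$, and $\ip\cdot\cdot_\theta$ denotes the inner product of $L^2(f_\theta\,d\omega)$. Since $\theta^{d/2}f_\theta$ increases with $\theta$, all the Kriging variances satisfy
\begin{equation}\label{eq:mono}
v_\theta\le Cv_{\theta'}\qquad\text{for }a\le\theta\le\theta'\le A .
\end{equation}

Let $(H_\alpha)$ be the orthonormal Hermite basis of $\cH$. Define $\Lambda_kH_\alpha=\alpha_kH_\alpha$ and $\Lambda=\sum_k\Lambda_k$. We have
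\[
e_x=e^{-|x|^2/2}\sum_\alpha\frac{(\ii x)^\alpha}{\sqrt{\alpha!}}H_\alpha,
\qquad
T_k^{*r}T_k^r=\Pi\,\Lambda_k(\Lambda_k-1)\cdots(\Lambda_k-r+1)\,\Pi\quad\text{on }V.
\]
The \emph{degree} of a unit vector $g$ is the random variable equal to $|\alpha|$ with probability $|\ip g{H_\alpha}|^2$. Its mean is $\ip{\Lambda g}g$. Lemma \ref{lem:ibp} (ii) becomes
\begin{equation}\label{eq:comm}
\ip{\Lambda_kg}g+\|g\|^2=\|T_k^*g\|^2+\|F_kg\|^2\quad(g\in V),\qquad\|F_k\|_\HS^2=\dim V .
\end{equation}

The next two lemmas are proved in Section \ref{ssec:lemmas}. Their limits are taken as $m\to\infty$, and are uniform in the positions of the points and in the index $i$.

\begin{lemma}\label{lem:oned}
Let $d=1$, with $m$ points, and write $T=T_1$.
\begin{itemize}
\item[(i)] $\|T\|^2\le Cm$.
\item[(ii)] Fix $r$ and $\varepsilon>0$. Uniformly over the unit vectors that are orthogonal to $m-r$ of the $e_{s_j}$, the probability that the degree is at most $(1-\varepsilon)m$ tends to zero.
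\item[(iii)] The degree of $u_i$, divided by $m$, tends to $1$ in probability. Moreover, $\min_{i,j}|c_{ij}|\to1$.
\end{itemize}
\end{lemma}

We return to the grid of Theorem \ref{th:gauss}. For $\theta_t=1-t/m\in[a,1]$, define the operator $G_t$ on $V$ by $\ip{G_tg}h=\ip gh_{\theta_t}$, and let $M_t=G_t^{-1}$. Let $v_i(\theta)$ be the leave-one-out variance computed with $K_\theta$, and let $\zeta_i(t)$ be the standardized residual computed with $K_{\theta_t}$. The dual basis of $(e_{s_i})$ for $\ip\cdot\cdot_{\theta_t}$ is the image under $M_t$ of its dual basis for $\ip\cdot\cdot$. Therefore
\begin{equation}\label{eq:zeta}
v_i(\theta_t)=\frac{v_i(1)}{\ip{M_tu_i}{u_i}},\qquad
\zeta_i(t)=\xi(\phi_{u_i}(t)),\qquad
\phi_u(t):=\frac{M_tu}{\ip{M_tu}u^{1/2}} .
\end{equation}

\begin{lemma}\label{lem:Mt}
\begin{itemize}
\item[(i)] $\|M_t\|+\|M_t^{-1}\|+\|dM_t/dt\|\le Ce^{Ct}$.
\item[(ii)] For fixed $t,t'\ge0$, with $I_0(x)=\sum_{r\ge0}(x/2)^{2r}/(r!)^2$,
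\[
\ip{M_tu_i}{u_i}\to e^{dt},\qquad
\ip{M_tu_i}{M_{t'}u_i}\to e^{d(t+t')}I_0(\sqrt{tt'})^d .
\]
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:gauss}]
(i) The matrix $[c_{ij}]$ is a Kronecker product. By Lemma \ref{lem:oned} (iii), there are signs $\epsilon_i$ such that
\begin{equation}\label{eq:parallel}
\max_i\|u_i-\epsilon_iu_1\|\to0 .
\end{equation}
Hence $\E|\hat\sigma^2-z_1^2|\to0$, and $z_1$ is standard Gaussian.

\smallskip
(ii) Put $\ell(\theta)=n^{-1}\sum_i\log v_i(\theta)$. By \eqref{eq:zeta} and Lemma \ref{lem:Mt} (ii), for fixed $t$,
\begin{equation}\label{eq:ell}
\ell(\theta_t)-\ell(1)\to-dt .
\end{equation}
By the same lemma, $\zeta_1$ converges in finite-dimensional distributions to a centered Gaussian process with positive variance and with correlation
\[
\Big[I_0(\sqrt{tt'})\big/\sqrt{I_0(t)I_0(t')}\Big]^d .
\]
For fixed $t$, this tends to zero as $t'\to\infty$, because $\log I_0(x)\sim x$.

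Fix $L>0$ and an integer $J$. We can thus choose $L<t_1<\dots<t_J$ so that the values of the limit process at these points are nearly independent, and have a common sign with probability less than $2^{2-J}$. The function $\zeta_1$ is continuous. So, for large $m$, it has a zero $t^*\in[t_1,t_J]$ with probability at least $1-2^{2-J}$.

By Lemma \ref{lem:Mt} (i), the maps $u\mapsto\phi_u(t)$ and $u\mapsto\phi_u'(t)$ are Lipschitz on the unit sphere, uniformly in $m$ and in $t\in[0,t_J]$. They are also odd. Together with \eqref{eq:parallel} and the inequality $\sup_{[0,t_J]}X^2\le C\int_0^{t_J}(X^2+X'^2)$, this gives
\[
\max_i\E\sup_{t\le t_J}|\zeta_i(t)-\epsilon_i\zeta_1(t)|^2\to0 .
\]
On the event that $t^*$ exists, we therefore have $n^{-1}\sum_i\zeta_i(t^*)^2=o_\P(1)$. On this event, by \eqref{eq:mono} and \eqref{eq:ell},
\[
\log b+\ell(\check\theta)\le\frac{S_n(K_{\check\theta},\check\sigma^2)}n\le\frac{S_n(K_{\theta_{t^*}},b)}n\le\log b+\ell(1)-dL+C+o_\P(1),
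\]
where $C$ depends neither on $L$ nor on $J$. Since $L$ and $J$ are arbitrary, $\ell(\check\theta)-\ell(1)\to-\infty$ in probability. On the other hand, for fixed $t$, \eqref{eq:mono} and \eqref{eq:ell} bound $\ell(\theta)-\ell(1)$ from below on $[\theta_t,A]$. Hence $\P(\check\theta\ge\theta_t)\to0$ for every $t$, which is (ii).

\smallskip
(iii) Let $v^{(k)}_\theta(x_k)$ be the one-dimensional Kriging variance at $x_k$ given $X_k$. It vanishes if $x_k\in X_k$. The Kronecker structure gives $1-v_\theta(x)=\prod_k(1-v^{(k)}_\theta(x_k))$, so that
\[
\max_kv_\theta^{(k)}(x_k)\le v_\theta(x)\le\sum_kv_\theta^{(k)}(x_k).
\]
Fix $t$ and let $\theta'=1-t/(m+1)$. If $x_k\notin X_k$, then $v^{(k)}_\theta(x_k)$ is a leave-one-out variance for the $m+1$ points of $X_k\cup\{x_k\}$. By \eqref{eq:zeta} and Lemma \ref{lem:Mt} (ii) in dimension one, $v^{(k)}_{\theta'}(x_k)=(e^{-t}+o(1))\,v_1^{(k)}(x_k)$, uniformly in $x_k$.

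By (ii), $\check\theta\le\theta'$ with probability tending to one. Then \eqref{eq:mono} gives $v_{\check\theta}(x)\le C(e^{-t}+o(1))\,v_1(x)$ for all $x$. Conditionally on the data, $Y(x)$ is Gaussian with variance $v_1(x)$. So the conditional probability of the interval is at most $q\,(Bv_{\check\theta}(x)/v_1(x))^{1/2}$. We let $m\to\infty$ and then $t\to\infty$.

\smallskip
(iv) Fix an integer $r$, to be chosen below. Relabel the points so that $s_1,\dots,s_r$ lie on one grid line parallel to the first axis. Let $\Gamma_t$ be the covariance matrix of $(\zeta_1(t),\dots,\zeta_r(t))$. We claim that, for $m$ large and all $\theta=\theta_t\in[a,1]$,
\begin{equation}\label{eq:det}
\log\det\Gamma_t\ge rt/4-C_r\log m .
\end{equation}
The vectors $\phi_l=\phi_{u_l}(t)$, $l\le r$, are the unit leave-one-out vectors for $\ip\cdot\cdot_\theta$. Let $W$ be their span, and let $\Gamma_t^\circ$ be their Gram matrix for $\ip\cdot\cdot_\theta$. Their Gram matrix for $\ip\cdot\cdot$ is $\Gamma_t$. The substitution $\omega=\sqrt\theta\,\tilde\omega$ turns $\ip\cdot\cdot_\theta$ into the standard inner product, for the design dilated by $\sqrt\theta$. In the rest of the proof of \eqref{eq:det}, $T_1$, $T_1^*$ and $\Lambda_1$ refer to the variable $\tilde\omega$.

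By \eqref{eq:eigen}, the $\phi_l$ are eigenvectors of $T_1^*$, with bounded eigenvalues $\mu_l$ that are at least $c/m$ apart. Also $\|T_1^*\|\le C\sqrt m$, by Lemma \ref{lem:oned} (i). Applying $\prod_{l'\ne l}(T_1^*-\mu_{l'})$ to $g=\sum a_l\phi_l$, we get $|a_l|\le(Cm^{3/2})^{r-1}\|g\|_\theta$. Hence $\log\det\Gamma_t^\circ\ge-C_r\log m$.

Next, choose a basis $g_1,\dots,g_r$ of $W$ that is orthonormal for $\ip\cdot\cdot_\theta$ and orthogonal for $\ip\cdot\cdot$. Then $\det\Gamma_t/\det\Gamma_t^\circ=\prod_l\|g_l\|^2$. By Jensen's inequality,
\[
\log\|g_l\|^2\ge\int|g_l|^2f_\theta\log\frac{f_1}{f_\theta}\ge\frac d2\log a+\frac t{2m}\|\tilde\omega_1g_l\|_\theta^2 .
\]
Multiplication by $\tilde\omega_1$ is the sum of the corresponding derivative and of its adjoint in $L^2(f_\theta\,d\omega)$. Hence
\[
\|\tilde\omega_1g_l\|_\theta^2=1+2\ip{\Lambda_1g_l}{g_l}_\theta+2\,\mathrm{Re}\ip{T_1^{*2}g_l}{g_l}_\theta .
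\]
Since $W$ is stable under $T_1^*$, the last terms add up to $2\sum_l\mu_l^2\ge-Cr$. Each element of $W$ is a tensor product whose first factor is orthogonal to $m-r$ exponentials. So Lemma \ref{lem:oned} (ii) gives $\ip{\Lambda_1g_l}{g_l}_\theta\ge m/2$ for large $m$. Thus $\sum_l\|\tilde\omega_1g_l\|^2_\theta\ge rm/2$ for large $m$, and \eqref{eq:det} follows.

Bounding the Gaussian density by its maximum, we deduce that
\begin{equation}\label{eq:smallball}
\P\Big(\max_{l\le r}|\zeta_l(t)|\le2n^2\Big)\le m^{C_r}e^{-rt/8}.
\end{equation}
The squared norm of $\xi$, as a linear form on the real span of the $e_{s_i}$, is a $\chi^2_n$ variable. So the event $\Omega_n$ that this norm is at most $n$ has probability tending to one. On $\Omega_n$, Lemma \ref{lem:Mt} (i) gives $|\zeta_l'(t)|\le Cne^{C_0t}$, where $C_0$ does not depend on $r$.

We now fix $r\ge8(C_0+1)$. For an integer $j\ge0$, cover the admissible part of $[j,j+1]$ by $Ce^{C_0j}$ intervals on which, on $\Omega_n$, each $\zeta_l$ varies by at most $n$. By \eqref{eq:smallball},
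\[
\P\Big(\Omega_n\cap\Big\{\exists t\in[j,j+1]:\ \max_{l\le r}|\zeta_l(t)|\le n^2\Big\}\Big)\le Cm^{C_r}e^{-j}.
\]
The sum of these bounds over $j\ge(C_r+1)\log m$ tends to zero.

Finally, let $\check t=m(1-\check\theta)$, which is positive with probability tending to one. The inequality $S_n(K_{\check\theta},\check\sigma^2)\le S_n(K_1,b)$, \eqref{eq:zeta} and Lemma \ref{lem:Mt} (i) give
\[
\frac1B\sum_i\zeta_i(\check t)^2\le n\big(\ell(1)-\ell(\check\theta)\big)+\frac1b\sum_iz_i^2=O_\P(nm).
\]
So $\max_l|\zeta_l(\check t)|\le n^2$ with probability tending to one. Consequently $\check t\le(C_r+1)\log m+1$ with probability tending to one.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:anydesign}]
Let $W\subset V$ be the spectral subspace of $\sum_kT_kT_k^*$ for the interval $[0,2d\rho^2]$. Let $J$ be its dimension and $\Pi_W$ the orthogonal projection on it. By \eqref{eq:eigen}, $\sum_k\|T_k^*u_i\|^2\le d\rho^2$, so $\|\Pi_Wu_i\|^2\ge1/2$. The operator $U=\sum_i\ip\cdot{u_i}u_i$ satisfies $\|U\|_\HS^2=\sum c_{ij}^2$ and
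\[
n/2\le\tr(\Pi_WU)\le\sqrt J\,\|U\|_\HS .
\]
Hence $\tau_n^2\ge n/(2J)$.

Summing \eqref{eq:comm} over $k$ and over an orthonormal basis of $W$, we get $\tr(\Pi_W\Lambda\Pi_W)\le2d\rho^2J+dn\le Cn$. This trace is at least the sum of the $J$ smallest eigenvalues of $\Lambda$, which is at least $cJ^{1+1/d}-C$. Thus $J\le Cn^{d/(d+1)}$.
\end{proof}

\subsection{Proofs of the lemmas of Section \ref{ssec:gauss}}\label{ssec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:oned}]
(i) Let $L=\|T\|^2$, and let $g\in V$ be a unit vector with $\ip{\Lambda g}g=\|Tg\|^2=L$. For integers $j\ge0$, we have $j(j-1)\cdots(j-r+1)\ge(j-r)_+^r$. By Jensen's inequality, $\|T^rg\|^2\ge(L-r)_+^r$. With $r=2m$, this gives $\|T^{2m}\|\ge(L-2m)_+^m$.

The operator $T$ is diagonalizable, with eigenvalues $\ii s_1,\dots,\ii s_m$. Newton's interpolation formula gives
\[
T^{2m}=\sum_{j=0}^{m-1}d_j\prod_{l=1}^j(T-\ii s_l),\qquad|d_j|\le\binom{2m}j\rho^{2m-j},
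\]
where the $d_j$ are the divided differences of $z^{2m}$. Hence $\|T^{2m}\|\le4^m\rho^m(\sqrt L+\rho)^m$. We obtain $L-2m\le4\rho(\sqrt L+\rho)$, and so $L\le Cm$.

(ii) Let $g$ be such a vector, $k=m-r$ and $g_j=\ip{H_j}g$. The entire function $\Phi(z)=\sum_jg_j(\ii z)^j/\sqrt{j!}$ equals $e^{x^2/2}\ip{e_x}g$ at real $x$. So it vanishes at $k$ points of $[0,\rho]$. For $|z|\le1+\rho$,
\[
\frac{|\Phi^{(k)}(z)|}{k!}\le\sum_{l\ge0}\binom{k+l}l\frac{|z|^l}{\sqrt{(k+l)!}}\le\frac{2^k}{\sqrt{k!}}\sum_{l\ge0}\frac{(2|z|)^l}{\sqrt{l!}}\le\frac{C2^k}{\sqrt{k!}}.
\]
The Hermite--Genocchi formula for the interpolation remainder then gives $|\Phi|\le C^k/\sqrt{k!}$ on the unit disc. By Cauchy's estimates, $|g_j|^2\le C^kj!/k!\le C^k/(k-j)!$ for $j\le k$. The sum of these bounds over $j\le(1-\varepsilon)m$ tends to zero.

(iii) By \eqref{eq:eigen} and \eqref{eq:comm},
\[
\ip{\Lambda u_i}{u_i}=s_i^2-1+\|F_1u_i\|^2\le m+\rho^2 .
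\]
By (ii) with $r=1$, the degree of $u_i$ exceeds $(1-\varepsilon)m$ with probability tending to one, for every $\varepsilon>0$. These two facts imply that the degree divided by $m$ tends to $1$ in probability and in mean. In particular, $\|F_1u_i\|^2=m-o(m)$.

The nonnegative operator $F_1^*F_1$ has trace $m$. Its largest eigenvalue is therefore $m-o(m)$, and the others add up to $o(m)$. If $w$ is a unit eigenvector for the largest eigenvalue, it follows that $\min_i|\ip{u_i}w|\to1$. Hence $\min_{i,j}|c_{ij}|\to1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Mt}]
Both $M_t$ and $u_i$ are tensor products, so it suffices to treat $d=1$. Write $\theta=\theta_t$. We have $T^2e_x=-x^2e_x$ and $\ip{\theta^\Lambda e_x}{e_{x'}}=\exp(\theta xx'-x^2/2-x'^2/2)$. Testing on pairs of exponentials, we obtain the factorization
\begin{equation}\label{eq:factor}
G_t=e^{-tT^{*2}/(2m)}\;\Pi\theta^\Lambda\Pi\;e^{-tT^2/(2m)} .
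\end{equation}

(i) By Lemma \ref{lem:oned} (i), the outer factors, their inverses and their derivatives have norms at most $Ce^{Ct}$. For a unit vector $g\in V$, we have $\ip{\Lambda g}g\le Cm$. By Jensen's inequality and $\theta\ge a$,
\[
1\ge\ip{\theta^\Lambda g}g\ge\theta^{Cm}\ge e^{-Ct}.
\]
The derivative of the middle factor has norm at most $\|\Pi\Lambda\Pi\|/(am)\le C$. This proves (i).

(ii) Let $u=u_i$ and $w(t)=e^{tT^2/(2m)}u$. By Lemma \ref{lem:oned} (iii), $\|\theta^\Lambda u-e^{-t}u\|\to0$. By \eqref{eq:eigen}, $T^{*2}u=-s_i^2u$. Hence \eqref{eq:factor} gives $G_tw(t)=e^{-t}u+o(1)$ in norm, and, by (i),
\[
M_tu=e^tw(t)+o(1).
\]
The first limit follows, since $\ip{w(t)}u=e^{-ts_i^2/(2m)}\to1$.

For each $r$, the $r$-th factorial moment of the degree of $u$ is $\|T^ru\|^2\le(Cm)^r$. The convergence in Lemma \ref{lem:oned} (iii) therefore holds with all moments. Consequently $m^{-r}T^{*r}T^ru=u+o(1)$ in norm. For $r'\ge r$, we deduce from Lemma \ref{lem:oned} (i) and \eqref{eq:eigen} that
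\[
m^{-(r+r')/2}\ip{T^ru}{T^{r'}u}=m^{-(r'-r)/2}\ip{T^{*(r'-r)}u}u+o(1)\to\mathbf 1_{\{r=r'\}} .
\]
We expand $w(t)=\sum_r(t/2)^r(r!)^{-1}m^{-r}T^{2r}u$. Since $\|T^2/m\|\le C$, we may pass to the limit term by term. This gives $\ip{w(t)}{w(t')}\to\sum_r(tt'/4)^r/(r!)^2=I_0(\sqrt{tt'})$, and the second limit follows.
\end{proof}

\end{document}
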